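# Strong cosmic censorship in charged black-hole spacetimes: it takes a tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that a single charged scalar does not save Strong Cosmic Censorship (SCC) on Reissner–Nordström–de Sitter black holes. We determine which collections of massive charged scalars do. For spherical perturbations, we prove that the quasinormal-mode criterion for SCC holds on every subextremal black hole if and only if there is an infinite tower of species whose asymptotic charge-to-mass ratio is at least one. This is the bound of the tower Weak Gravity Conjecture. With all multipoles included, ratio one still suffices and ratio 0.998 does not. In the latter case the criterion fails, by an arbitrarily large margin, on one open set of black holes for all sufficiently heavy fields, however large their charge.

## I. Introduction

The regularity of a scalar field at the Cauchy horizon (CH) of a Reissner–Nordström–de Sitter (RNdS) black hole (BH) is governed by

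$$\beta=\inf_\omega\,(-\operatorname{Im}\omega)/\kappa_- ,\tag{1}$$

where $\omega$ runs over the quasinormal modes (QNMs) and $\kappa_-$ is the surface gravity of the CH [1–3]. If $\beta>1/2$, smooth perturbations reach the CH with finite energy. The accepted linear criterion for SCC is therefore $\beta<1/2$, and our theorems concern this criterion.

Neutral scalars violate it near extremality [1]. Hod argued that strongly charged scalars restore it [4]. Cardoso, Costa, Destounis, Hintz and Jansen then found numerically that windows of charge with $\beta>1/2$ survive [2]; see also [5]. Dias, Reall and Santos found violations at large charge too, but only extremely close to extremality [6]. Hintz has rigorously located the near-extremal QNMs of neutral fields [7].

These works treat one field at a time. A theory may contain many, and the smallest $\beta$ then decides the issue. We ask which matter spectra enforce $\beta<1/2$ on *all* subextremal RNdS BHs.

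The answer is an asymptotic form of the tower version [8] of the Weak Gravity Conjecture (WGC) [9]. The WGC has been linked to *weak* cosmic censorship in [10]. A link with SCC was proposed in [11], where a WKB estimate was used to argue that a single field obeying the WGC is enough. We show that, in spherical symmetry, no finite number of massive fields is enough. Our proofs are analytic. The main task is to control the QNMs uniformly over infinitely many species while the BH approaches extremality.

## IIa. Charged scalars on RNdS: setting and results

Fix $\Lambda>0$ and take $Q>0$. The metric function is

$$F=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac{\Lambda r^2}3=\frac{\Lambda}{3r^2}(r-r_-)(r-r_+)(r_c-r)(r+r_-+r_++r_c).\tag{2}$$

The surface gravities are $\kappa_i=|F_r(r_i)|/2$. A BH is *subextremal* if $0<r_-<r_+<r_c$, and *extremal* if $r_-=r_+=r_0<r_c$. In the extremal case $Q^2=r_0^2(1-\Lambda r_0^2)$ and $M=r_0(1-2\Lambda r_0^2/3)$, and we set

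$$f=\tfrac12F_{rr}(r_0)=\frac{1-2\Lambda r_0^2}{r_0^2},\qquad z_*=\frac{r_0^2\sqrt f}{Q}=\sqrt{\frac{1-2\Lambda r_0^2}{1-\Lambda r_0^2}}<1.\tag{3}$$

A mode $e^{-i\omega t}Y_{lm}\Psi/r$ of a scalar with mass $\mu>0$ and charge $q$ obeys

$$\Psi''+K\Psi=0,\quad K=W^2-V,\quad W=\omega-\frac{qQ}r,\quad V=F\Big(\mu^2+\frac{l(l+1)}{r^2}+\frac{F_r}r\Big).\tag{4}$$

A prime denotes $d/dx=F\,d/dr$. We write $\gamma=-\operatorname{Im}\omega$, $W_+=W(r_+)$ and $W_c=W(r_c)$. Complex conjugation gives the symmetry $(\omega,q)\to(-\bar\omega,-q)$.

The solution regular at the future event horizon is $\Psi_+=y^\alpha H(y)$. Here $y=r-r_+$, $\alpha=-iW_+/2\kappa_+$, and $H$ is holomorphic with $H(0)=1/\Gamma(1+2\alpha)$. This normalization makes $\Psi_+$ entire in $\omega$. Define $\Psi_c$ likewise, with $y=r_c-r$ and $\alpha=-iW_c/2\kappa_c$. The QNMs are the zeros of the Wronskian of $\Psi_+$ and $\Psi_c$. We write $\beta(\mu,q)$ for (1) taken over all $l$, and $\beta^0(\mu,q)$ for its restriction to $l=0$.

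A *spectrum* is a nonempty set $\mathcal S$ of pairs $(\mu_j,q_j)$ with $\mu_j>0$, only finitely many of which lie in any bounded set. Put

$$\beta_{\mathcal S}=\inf_j\beta(\mu_j,q_j),\qquad \beta^0_{\mathcal S}=\inf_j\beta^0(\mu_j,q_j),\qquad z_{\mathcal S}=\limsup_{j\to\infty}|q_j|/\mu_j\in[0,\infty],$$

with $z_{\mathcal S}=0$ if $\mathcal S$ is finite. In these units the WGC bound is $|q|\ge\mu$.

**Theorem 1.** *The inequality $\beta^0_{\mathcal S}<1/2$ holds on every subextremal BH if and only if $z_{\mathcal S}\ge1$. More precisely:*

*(a) If $z_{\mathcal S}\ge1$, then $\beta_{\mathcal S}\le\beta^0_{\mathcal S}\le\kappa_+/2\kappa_-<1/2$ on every subextremal BH.*

*(b) If $z_{\mathcal S}<1$ and $B<1$, then every extremal BH with small enough $r_0$ has a neighborhood in which all subextremal BHs have $\beta^0_{\mathcal S}>B$.*

The next result gives violations without any symmetry assumption.

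**Theorem 2.** *Fix an extremal BH with $\Lambda r_0^2\ge1/384$, a ratio $z<z_*$ and any $B>0$. There are a mass $\mu_1$ and a neighborhood of this BH in which all subextremal BHs satisfy*

$$\beta(\mu,q)>B\qquad\text{for all }\mu\ge\mu_1,\ |q|\le z\mu .$$

*For $z>z_*$ and $B>1/2$ this conclusion is false.*

Finally, we compute the spherical spectral gap of a heavy field. Define

$$Z=\frac{r^2F_r}{2Q\sqrt F},\qquad g=\frac{F_r^2}4+F\Big(\Lambda-\frac{Q^2}{r^4}\Big).\tag{5}$$

On a subextremal BH, Lemma 1 below shows that $Z(r_z)=z$ has a unique solution $r_z\in(r_+,r_c)$ for each real $z$. Put $\lambda(z)=\sqrt{g(r_z)}$.

**Theorem 3.** *Fix a subextremal BH. If $\mu\to\infty$ and $|q|/\mu\to z<\infty$, then*

$$\beta^0(\mu,q)\to\frac{\min\{\lambda(z),\lambda(-z)\}}{2\kappa_-}.\tag{6}$$

*If $|q|\to\infty$ and $|q|/\mu\to\infty$, then $\limsup\beta^0\le\kappa_+/2\kappa_-$.*

## IIb. Charged particles

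A particle with mass $m$, charge $e$ and angular momentum $L$ has effective potentials

$$E_\pm=\frac{eQ}r\pm h,\qquad h=\sqrt{F\,(m^2+L^2/r^2)}.$$

We say that *all orbits are unstable* if every critical point of $E_+$ in $(r_+,r_c)$ is a nondegenerate maximum, and every critical point of $E_-$ is a nondegenerate minimum. Each potential then has at most one critical point. Its Lyapunov exponent $\lambda>0$ is given by $\lambda^2=\mp E_\pm''/h$.

The relation between such exponents and QNMs is classical [12], and static equilibria in RNdS were studied in [13]. The WGC bound enters through the following lemma.

**Lemma 1.** *On a subextremal or extremal BH, all orbits with $L=0$ and $m>0$ are unstable. On a subextremal BH, $E_+$ has its maximum at $r_z$, where $z=e/m$, with exponent $\lambda(z)$. Moreover,*

$$\lambda(z)<\kappa_+<\kappa_-\qquad\text{for }z\ge1 .$$

*Proof.* The identity $F_{rr}/2+F_r/r=Q^2/r^4-\Lambda$ gives

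$$g_r=-\frac{F_r^2}r+\frac{4Q^2F}{r^5}.\tag{7}$$

On $(r_+,r_c)$ we therefore have

$$g=F\Big[\Lambda+(Z^2-1)\frac{Q^2}{r^4}\Big],\qquad g_r=\frac{4Q^2F}{r^5}(1-Z^2),\qquad Z_r=-\frac{r^2g}{QF^{3/2}}.$$

At each horizon $g=\kappa_i^2\ge0$. At an interior minimum of $g$ we have $Z^2=1$, so $g=\Lambda F>0$ there. Hence $g>0$ and $Z_r<0$ on $(r_+,r_c)$. On a subextremal BH, $Z$ decreases from $+\infty$ to $-\infty$.

Since $\partial_rE_+=mQ(Z-z)/r^2$, any critical point of $E_+$ is a nondegenerate maximum, with $\lambda^2=g$. The potential $-E_-$ is $E_+$ with $z\to-z$.

If $z\ge1$, then $Z>1$ on $(r_+,r_z)$, so $g$ decreases there and $\lambda(z)<\kappa_+$. By (7), $g$ also decreases on $(r_-,r_+)$, where $F<0$. This recovers the known inequality $\kappa_+<\kappa_-$ [14]. ∎

**Lemma 2.** *On an extremal BH with $\Lambda r_0^2\ge1/384$, all orbits are unstable, for every $e$ and every $(m,L)\neq0$.*

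*Proof.* Since $eQ/r$ is linear in $u=1/r$, it suffices to show that $h_{uu}<0$. Scale to $r_0=1$. Then

$$h=(1-u)\sqrt{G}\sqrt{m^2+L^2u^2},\qquad G=1-\tfrac\Lambda3(r^2+2r+3)\in(0,1).$$

Let $t=L^2u^2/(m^2+L^2u^2)\ge0$, $\delta=\Lambda r(r+1)/3G$ and $b=(r-3)/[2(r-1)]$. Differentiation gives

$$\frac{u^2h_{uu}}h=-(t-\delta)^2+2bt-\delta\Big(\frac{3r+2}{r+1}+\frac2{r-1}\Big).$$

This is negative for $r\le3$. For $r>3$, maximizing over $t$ and using $G<1$ gives

$$\frac{u^2h_{uu}}h<b^2-\frac{\Lambda r(2r^2+3r+3)}{3(r-1)}<\frac{(r-3)^2-8\Lambda r^4/3}{4(r-1)^2}.$$

The last expression is nonpositive, because $(r-3)^2\le r^4/144$ for $r\ge3$. ∎

## IIIa. Heavy fields

Write $\epsilon=r_+-r_-$. In this section and in the appendices we consider sequences of parameters and pass to subsequences freely. Constants in $\lesssim$ and $\asymp$ are uniform along the sequence. For BHs converging to a subextremal or extremal limit, $\kappa_\pm\asymp\epsilon$.

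The following two results are proved in Appendices A and B.

**Proposition 1.** *Let subextremal BHs converge to a subextremal or extremal BH. Let $\omega$ be QNMs with $0\le\gamma\lesssim\epsilon$, and suppose that*

$$N=1+\mu+|q|+l+|\operatorname{Re}\omega|\to\infty,\qquad(\mu,q,l,\operatorname{Re}\omega)/N\to(m,e,L,E).$$

*Assume $|e|\le zm$, where $z<\infty$, and $z<z_*$ if the limit is extremal. Then $(m,L)\ne0$. If all orbits with parameters $(m,e,L)$ on the limiting BH are unstable, then $E$ is a critical value of $E_+$ or $E_-$, and $\liminf\gamma\ge\lambda/2$ for the corresponding exponent.*

**Proposition 2.** *Fix a subextremal BH, $\mu>0$ and $l$. If there is no real QNM for any $|q|\le q_0$, then for these charges there is no QNM with $\operatorname{Im}\omega>0$.*

*Proof of Theorem 3.* Let $z<\infty$. By Lemma 1 and Proposition 1, for large $\mu$ there is no real $l=0$ QNM with $|q|\le(z+1)\mu$. By Proposition 2 there is no growing one. Proposition 1 then gives the lower bound in (6). Appendix A.4 constructs QNMs with $\gamma\to\lambda(\pm z)/2$, and with $\gamma\to\kappa_+/2$ when $z=\infty$. These give the upper bounds. ∎

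*Proof of Theorem 2.* Suppose that QNMs with $0\le\gamma\le(B+1)\kappa_-$ exist along a sequence with $\mu\to\infty$, $|q|\le z\mu$, arbitrary $l$, and BHs tending to the extremal one. Then $\gamma\to0$, which contradicts Lemma 2 and Proposition 1. So this strip is free of QNMs for $\mu\ge\mu_1$ in some neighborhood. Proposition 2 excludes $\gamma<0$.

Now let $z>z_*$. In the variable $\eta=(r-r_+)/\epsilon$,

$$Z\to z_*\frac{\eta+1/2}{\sqrt{\eta(\eta+1)}}\qquad(\epsilon\to0).$$

The limit tends to $z_*$ as $\eta\to\infty$, so $r_z-r_+=O(\epsilon)$. By (7), $\lambda(z)^2=\kappa_-^2+O(\epsilon^3)$. Thus (6) is at most $1/2+O(\epsilon)$, and $\beta\le\beta^0$. ∎

Consider the family $\Lambda M^2=0.06$ studied in [2]. Its extremal member has $0.065<\Lambda r_0^2<0.066$, so $z_*>0.964$. Theorem 2 therefore gives a single interval of BH charges on which the criterion fails throughout the unbounded cone $\mu\ge\mu_1$, $|q|\le0.964\,\mu$.

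## IIIb. Towers

Light species need two further results, proved in Appendices B and C. Both concern $l=0$. On an extremal BH, Appendix B defines $\Psi_+$ for real $\omega$ with $W_+\ne0$. A *real mode* is a real frequency at which $\Psi_+$ is defined and proportional to $\Psi_c$.

**Proposition 3.** *(i) For each $z<1$ there is $\mu_1$ such that subextremal and extremal BHs with small enough $r_+$ have no real mode for any $\mu\ge\mu_1$, $|q|\le z\mu$.*

*(ii) Given $\mu>0$ and $q_0$, such BHs with small enough $r_+$ have no real mode for any $|q|\le q_0$.*

**Proposition 4.** *Fix $(\mu,q)$ and an extremal BH with no real mode. Suppose that*

$$\nu^2=\tfrac14+(\mu^2-q^2/z_*^2)/f>0,\qquad\nu>0.$$

*Let $\omega$ be a bounded sequence of QNMs with $0\le\gamma\lesssim\epsilon$, on subextremal BHs converging to it. Then $\liminf\gamma/\kappa_-\ge\frac12+\nu$.*

*Proof of Theorem 1.* For (a), choose species with $\mu_j+|q_j|\to\infty$ and $|q_j|/\mu_j\to z_{\mathcal S}$. Then apply Theorem 3 and Lemma 1.

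For (b), choose $z_{\mathcal S}<z<1$ and $\max(B,0)<B'<1$, and take $\mu_1$ from Proposition 3(i). All but finitely many species satisfy $\mu\ge\mu_1$ and $|q|\le z\mu$. Call the others exceptional.

As $r_0\to0$ we have $z_*\to1$ and $f\to\infty$, so $\nu\to1/2$ for each exceptional species. The other species have $\nu>1/2$ as soon as $z_*>z$. We may thus take $r_0$ so small that

- $z<z_*$;
- $\frac12+\nu>B'$ for every species;
- Proposition 3 applies to every species whenever $r_+\le2r_0$, using part (ii) with $q_0=|q_j|$ for the exceptional ones.

By Proposition 2, nearby subextremal BHs have no growing $l=0$ mode of any species.

Suppose that, along a sequence of BHs tending to the extremal one, some species has an $l=0$ QNM with $0\le\gamma\le B'\kappa_-$. The species may vary along the sequence. If $N\to\infty$, this contradicts Proposition 1 and Lemma 1, since $\gamma\to0$. If $N$ is bounded, the species is constant along a subsequence, and this contradicts Proposition 4. Hence $\beta^0_{\mathcal S}\ge B'$ in a neighborhood. ∎

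## IV. Conclusions

We have classified the spectra of massive charged scalars that enforce the linear criterion for SCC on RNdS in spherical symmetry. Our findings are the following.

1. The criterion holds on all subextremal BHs exactly when $z_{\mathcal S}\ge1$. For the tower $(\mu_j,q_j)=j(\mu,q)$, $j\ge1$, it holds if and only if $|q|\ge\mu$. The transition is abrupt: the supremum of $\beta^0_{\mathcal S}$ over BHs is at most $1/2$ on one side and at least $1$ on the other.

2. With all multipoles included, $z_{\mathcal S}\ge1$ is still sufficient. By Theorem 2 with $\Lambda r_0^2=1/384$, no sufficiently heavy tower with $|q_j|\le z\mu_j$ works if $z<\sqrt{382/383}\approx0.9987$.

3. A large coupling $qQ$ does not by itself protect the CH. For ratios below $z_*$, heavy fields have arbitrarily large $\beta$ on a region of BHs that does not shrink as $qQ\to\infty$. At fixed mass and on a fixed BH, however, large charge does give $\beta<1/2$. Theorem 3 proves this conclusion of [2,4].

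There is no conflict with [6], where the field is fixed and the BH is varied. In Theorem 1(a), the species responsible for $\beta<1/2$ depends on the BH.

Three limitations remain. First, our results are spectral statements about classical test fields, and we do not address backreaction or rotation. Second, the neighborhoods and the mass $\mu_1$ come from compactness arguments and are not explicit. Third, without symmetry we have not decided what happens for ratios between $\sqrt{382/383}$ and $1$. Stable orbits around very small BHs may matter there.

## Appendix A: Large parameters

We use the Liouville–Green method and standard asymptotics of special functions [15]. We describe $\Psi_+$. The same statements hold for $\Psi_c$ after reflecting $x$, setting $y=r_c-r$ and replacing $\epsilon$ by $1$. Put

$$J=\operatorname{Im}(\bar\Psi\Psi'),\qquad D=\operatorname{Re}(\bar\Psi\Psi').$$

The flux $J$ is constant when $K$ is real. Also,

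$$D'=|\Psi'|^2-\operatorname{Re}K\,|\Psi|^2\ge0\qquad\text{where }\operatorname{Re}K\le0.\tag{A1}$$

Where $\operatorname{Re}K>0$, let $k=\sqrt K$, with $\operatorname{Re}k$ of the same sign as $\operatorname{Re}W_+$. Then $\operatorname{Im}k=-\gamma\operatorname{Re}W/\operatorname{Re}k$. Define a local reflection coefficient $R$ by

$$\frac{\Psi'}\Psi+\frac{K'}{4K}=-ik\,\frac{1-R}{1+R}.$$

It is invariant under rescalings of $x$ and satisfies

$$R'=2ikR+\tfrac i2k^{-1/2}(k^{-1/2})''(1+R)^2.\tag{A2}$$

Put $\mathcal E=|K''||K|^{-3/2}+|K'|^2|K|^{-5/2}$. As long as $|R|\le1$, Gronwall's inequality gives

$$|R(x)|\lesssim|R(x_1)|\,e^{2\int_{x_1}^x|\operatorname{Im}k|}+\int_{x_1}^x\mathcal E(s)\,e^{2\int_s^x|\operatorname{Im}k|}\,ds.\tag{A3}$$

If $K$ is real and $|R|<1$, then $J$ is nonzero and has the sign of $-k$.

### 1. Leaving the horizon

Let $w=|\operatorname{Re}W_+|$, and suppose that $0\le\gamma\lesssim\epsilon$ and $w/\epsilon\to\infty$. Here $N$ may be bounded or not. Define $y_0\lesssim1$ by

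$$N^2y_0(y_0+\epsilon)=w^2.\tag{A4}$$

Away from $r_c$ we have $F\asymp y(y+\epsilon)$, $W-W_+=O(Ny)$ and $V=O(N^2F)$. Hence

$$|W|\lesssim w,\qquad|(y\partial_y)^j(K-W_+^2)|\lesssim w^2|y|/y_0\quad(j\le2)\tag{A5}$$

for real $0<y\lesssim y_0$, and for complex $y$ in a disc of radius comparable to $\min(\epsilon,y_0)$.

**Lemma A1.** *Let $y_0\lesssim1$ be any scale for which (A5) holds, and let $y_1=c\min(\epsilon,y_0)$ with $c$ small. On any interval $[y_1,y_2]$ with $y_2\lesssim y_0$ that stays away from $r_c$ and on which $\operatorname{Re}K\gtrsim w^2$, the solution $\Psi_+$ obeys*

$$|R|\lesssim\frac\epsilon w+\frac{y(y+\epsilon)}{wy_0},$$

*as long as the right side is small.*

*Proof.* Use the holomorphic coordinate $\xi\propto e^{2\kappa_+x}$, normalized by $\xi=y(1+O(y/\epsilon))$. Give power series the norm $\|\sum a_j\xi^j\|=\sum|a_j|(4y_1)^j$. By (A5) and Cauchy's estimates, $a=K-W_+^2$ has $\|a\|\le w^2/2$ if $c$ is small.

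Write $\Psi'/\Psi=-iW_++v$ with $v=\sum_{j\ge1}v_j\xi^j$. Equation (4) becomes

$$(2\kappa_+j-2iW_+)\,v_j=-(a+v^2)_j .$$

The factor on the left has modulus at least $2w$. The equation is therefore solved by contraction in the ball $\|v\|\le w/2$. The resulting $\Psi$ is a multiple of $\Psi_+$.

At $y_1$, Cauchy's estimate gives $(\Psi'/\Psi)^2+k^2=-v'=O(\epsilon w)$. Also $|\Psi'/\Psi-ik|\ge w$ and $K'/K=O(\epsilon)$ there. Hence $R(y_1)=O(\epsilon/w)$.

The interval has $x$-length $O(1/\epsilon)$, and $|\operatorname{Im}k|\lesssim\epsilon$ on it, so the exponentials in (A3) are bounded. Finally, (A5) gives $\mathcal E\,dx\lesssim(y+\epsilon)\,dy/(wy_0)$. ∎

### 2. Turning points

Suppose that, after an affine change $x\mapsto X$, the equation on a fixed interval $[X_1,X_2]$ reads

$$\Psi_{XX}+(\Omega^2P+i\Omega S)\Psi=0,\qquad\Omega\to\infty.$$

Here $P$ and $S$ are real and converge smoothly to $\bar P$ and $\bar S$. Assume that $\bar P(X_1)>0$ and that $\Psi_+$ has $R(X_1)=O(1/\Omega)$.

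**Lemma A2.** *If $\bar P>0$, then $R=O(1/\Omega)$ throughout. If $\bar P$ has exactly one zero, which is interior and simple, then $D>0$ and $P<0$ on an interval $[X_\sharp,X_2]$, where $X_\sharp$ tends to that zero.*

*Proof.* The first claim follows from (A3). For the second, put the zero of $P$ at $X=0$. For $X\le-T\Omega^{-2/3}$ we have $|\operatorname{Im}k|\lesssim|X|^{-1/2}$ and $\mathcal E\lesssim\Omega^{-1}|X|^{-5/2}$. So $|R|\lesssim\Omega^{-1}+T^{-3/2}$, and we fix $T$ so that $|R|\le1/2$.

In the variable $\tau=\Omega^{2/3}X$, the solution normalized at $\tau=-T$ converges to a solution of Airy's equation with nonzero flux. The limit is not a multiple of the real decaying solution, so it has $D>0$ at some large $\tau$. Now apply (A1). ∎

This lemma and its mirror image exclude a QNM in two situations. If there is no turning point, then $\Psi_+'/\Psi_+\sim-ik$ while $\Psi_c'/\Psi_c\sim+ik$. If there is a single barrier, then inside it $D>0$ for $\Psi_+$ and $D<0$ for $\Psi_c$.

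**Lemma A3.** *Suppose that $\bar P>0$ except at one interior point $X_t$, where $\bar P\sim A^2(X-X_t)^2$ with $A>0$. Suppose also that $\operatorname{Re}k>0$, that $|\bar S(X_t)|<2A$, and that $\Psi_c$ has $R(X_2)=O(1/\Omega)$. Put $d=\Omega\min P$ and $b=d+iS(X_t)$.*

*(i) Along a sequence of QNMs, $b\to-iA$.*

*(ii) Let $\omega=\omega_t+\zeta$, where $\zeta$ ranges over a small disc around $\zeta_0$ and changes $P$ by $O(1/\Omega)$ in $C^2$. Suppose that the hypotheses hold uniformly and that $b$ converges to a nonconstant affine function of $\zeta$, equal to $-iA$ at $\zeta_0$. Then there are QNMs with $\zeta\to\zeta_0$.*

*Proof.* Put the minimum of $P$ at $X=0$ and let $X_0^2=\max(1,|d|)/\Omega\to0$. For $T$ large and $\delta$ small, on $TX_0\le|X|\le\delta$ we have

$$|\operatorname{Im}k|\le\vartheta/|X|\quad\text{with }\vartheta<1,\qquad\mathcal E\lesssim\Omega^{-1}|X|^{-3}.$$

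By (A3), each solution satisfies, on its own side,

$$|R|\lesssim1/(\Omega X^2).\tag{A6}$$

If $|d|\to\infty$, use the variable $X/X_0$. The large parameter becomes $|d|$ and the limiting potential becomes $A^2(X/X_0)^2\pm1$. By (A6) and Lemma A2 there is no QNM.

If $d$ is bounded, we may assume that $b$ converges. In $\tau=\Omega^{1/2}X$, the normalized solutions converge to solutions of

$$\Psi_{\tau\tau}+(A^2\tau^2+b)\Psi=0$$

with $R=O(\tau^{-2})$ at their respective ends. This condition determines them up to a factor. Indeed, by (A2), a nonzero difference of two such functions $R$ would be bounded below by a multiple of $|\tau|^{-2\vartheta}$. The limits are therefore the parabolic cylinder functions

$$\mathsf D_n\big(\mp\sqrt{2A}\,e^{-i\pi/4}\tau\big),\qquad n=\frac{ib}{2A}-\frac12 .$$

They are dependent only when $n$ is a nonnegative integer. Since $\operatorname{Re}n<1/2$, this forces $n=0$, proving (i).

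For (ii), take the difference of the logarithmic $\tau$-derivatives of $\Psi_+$ and $\Psi_c$ at the point where $P|_{\zeta_0}$ is minimal. This point lies at $\tau=o(1)$ for every $\zeta$. The argument above applies along every convergent sequence of values of $\zeta$. So near $\zeta_0$ the difference is holomorphic and converges uniformly to a nonzero multiple of $\Gamma(\frac{1-n}2)/\Gamma(-\frac n2)$. This has an isolated zero at $n=0$, and Hurwitz's theorem applies. ∎

### 3. Proof of Proposition 1

We have $K/N^2\to p=(E-E_+)(E-E_-)$. At a horizon where $p>0$ we have $w\asymp N$ and $y_0\asymp1$. Lemma A1 then gives $R=O(1/N)$ at a small fixed distance from it, and we may continue with $X=x$ and $\Omega=N$.

If $(m,L)=0$, then $e=0$ and $p=E^2>0$. There is no turning point, hence no QNM. So $(m,L)\neq0$. Near either horizon, for some $c>0$,

$$\sqrt V-|W-W_+|\ge cN\sqrt{y(y+\epsilon)}\qquad(0<y<c).\tag{A7}$$

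If the limiting horizon is nondegenerate, this holds because $\sqrt F\gtrsim\sqrt y$. If it is extremal, it holds because $|e|Q/r_0^2\le(z/z_*)\,m\sqrt f$ with $z/z_*<1$. In particular, if $p$ vanishes at a horizon, then $p<0$ next to it.

Since all orbits are unstable, the set $\{p<0\}=\{E_-<E<E_+\}$ is empty or an interval. There are three cases.

*No zero.* If $p>0$ on $[r_+,r_c]$, there is no QNM.

*A double zero.* Here $E$ is a critical value and $p>0$ elsewhere on $[r_+,r_c]$. By conjugation we may take $E=\max E_+$. Then $A=\lambda h$ and $\bar S=-2h\lim\gamma$ at the zero. Either $\lim\gamma\ge\lambda$, or Lemma A3(i) gives $\gamma\to\lambda/2$. This is the claimed bound.

*A single barrier.* We show that $\Psi_+$ has $D>0$ inside the barrier. The mirror argument gives $D<0$ for $\Psi_c$, so there is no QNM. If the barrier begins at a simple zero, Lemma A2 applies. Otherwise it begins at the horizon, and $w/N\to0$. There are two subcases.

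Suppose first that $w/\epsilon\to\infty$. Take $y_0\to0$ from (A4), and put $\sigma=y_0+\epsilon$, $X=\sigma x+\text{const}$, $\eta=y/y_0$ and $\theta=\lim y_0/\sigma$. The large parameter is

$$\Omega=w/\sigma\ge\min(N/\sqrt2,\;w/2\epsilon)\to\infty.$$

On compact subsets of $\eta>0$ we have $d\eta/dX\asymp1$, $S=O(\gamma/\sigma)=O(1)$, and

$$\bar P=(1+a\eta)^2-c_1\eta(\theta\eta+1-\theta)$$

for some real $a$ and $c_1>0$. By (A7), this polynomial is concave and negative for large $\eta$. It therefore has exactly one positive zero, which is simple. Lemmas A1 and A2 give $D>0$ at every large fixed $\eta$.

Suppose next that $w/\epsilon$ is bounded, and put $\eta=N^2y/\epsilon$. The equation converges, locally uniformly in complex $\eta$, to $(\eta\partial_\eta)^2\Psi=(\alpha^2+c_2\eta)\Psi$ with $c_2>0$. Hence

$$H\to\sum_{j\ge0}\frac{(c_2\eta)^j}{j!\,\Gamma(1+2\alpha+j)}.\tag{A8}$$

Up to normalization, $\Psi_+\to I_{2\alpha}(2\sqrt{c_2\eta})$. This grows exponentially for every $\alpha$, so again $D>0$ at every large fixed $\eta$.

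In both subcases, (A7) gives $\operatorname{Re}K<0$ from that value of $\eta$ up to $y=c$. By (A1), $D$ stays positive into the barrier. ∎

### 4. The modes in Theorem 3

Take $l=0$ and $q\ge0$ on a fixed subextremal BH.

Let $q/\mu\to z<\infty$. Choose a real $\omega_t=\mu\,(zQ/r_z+\sqrt{F(r_z)}+o(1))$ for which the minimum of $K$ is zero. Lemma A3(ii) applies with $\Omega=\mu$, $h=\sqrt{F(r_z)}$, $A=\lambda(z)h$ and $b\to2h\zeta$. It gives QNMs with $\gamma\to\lambda(z)/2$. The same argument for $-q$, followed by conjugation, gives $\gamma\to\lambda(-z)/2$.

Now let $q\to\infty$ and $q/\mu\to\infty$. The frequency we obtain agrees to leading order with the formal expansions in [4,6]. Put

$$a=qQ/r_+^2,\qquad\varpi=\kappa_+\mu^2/2a,\qquad\Omega=1+\varpi=o(a).$$

Consider $|W_+|\lesssim\Omega$ with $\gamma$ close to $\kappa_+/2$. At a small fixed $y=r-r_+=\delta$, Lemma A1 gives $R=O(1/a)$ for $\Psi_c$. For $T$ large, on $T\Omega/a\le y\le\delta$ we have $\mathcal E\lesssim1/(ay)$ and $2|\operatorname{Im}k|\,dx\le\vartheta\,dy/y$ with $\vartheta<1$. By (A3), $\Psi_c$ has $R=O(1/ay)$ there.

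If $\varpi\to\infty$, put $\eta=ay/\Omega$ and take $W_+=\varpi(1+o(1))$. Then $K/\Omega^2\to(\eta-1)^2$, with $\eta\to e^{2\kappa_+X}$ and $X=x+\text{const}$. Lemma A1 applies to $\Psi_+$ with $y_0=\Omega/a$. Choose $\omega_t$ so that $\min K=0$. Lemma A3(ii), with $A=2\kappa_+$ and $b\to4\zeta$, gives $\gamma\to\kappa_+/2$.

If $\varpi$ converges, put $\eta=ay$. The limiting equation is

$$(2\kappa_+\eta\partial_\eta)^2\Psi+[(W_++\eta)^2-4\varpi\eta]\Psi=0.$$

Its solutions are $\eta^\alpha e^{i\eta/2\kappa_+}$ times Kummer functions of $-i\eta/\kappa_+$, with parameters $s=\frac12-i(W_+-\varpi)/\kappa_+$ and $1+2\alpha$. The solution $\Psi_+$ converges to the regular one. The bound $R=O(1/\eta)$ identifies the limit of $\Psi_c$ as the Tricomi solution, by the uniqueness argument of Lemma A3. Their Wronskian is proportional to $1/\Gamma(s)$. Hurwitz's theorem gives QNMs with $s\to0$, that is, $\gamma\to\kappa_+/2$.

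## Appendix B: Real and growing modes

Light charged scalars on RNdS can be superradiantly unstable [16], so growing modes must be excluded explicitly. For $\phi=\Psi/r$, put

$$\mathcal Q[\phi]=\int\Big(r^2F|\phi_r|^2+\big[\mu^2r^2+l(l+1)\big]|\phi|^2\Big)dr>0.\tag{B1}$$

A regular solution with $W\equiv0$ would have $\mathcal Q[\phi]=0$, so none exists.

*Proof of Proposition 2.* A mode with $\operatorname{Im}\omega>0$ decays exponentially as $x\to\pm\infty$. Integration by parts gives $\int W^2|\Psi|^2dx=\mathcal Q[\phi]>0$. The imaginary part shows that $\operatorname{Re}W$ vanishes somewhere. The real part gives $\operatorname{Im}\omega<\max|\operatorname{Re}W|$. Such modes therefore satisfy $|\omega|\le2|q|Q/r_+$, and there are none at $q=0$. The Wronskian is entire in $\omega$ and continuous in $q$. By the argument principle, the number of its zeros in the upper half-plane cannot change unless one becomes real. ∎

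From now on $l=0$. On an extremal BH, let $\omega$ be real with $W_+\ne0$. Approximate it by subextremal BHs and by frequencies with $0\le\gamma\lesssim\epsilon$. By Lemma A1, every normalized limit of $\Psi_+$ has $R=O(y^2)$. Such a solution has nonzero flux with the sign of $-W_+$, and it is bounded as $y\to0$. Any two of them have Wronskian tending to zero, so they are proportional. This limit defines $\Psi_+$ on the extremal BH.

*Proof of Proposition 3.* Take $q\ge0$. The flux of $\Psi_+$ has the sign of $-W_+$, and that of $\Psi_c$ has the sign of $W_c$. The case $q=\omega=0$ is excluded by (B1). So a real mode has $W_+<0<W_c$, and $W$ vanishes at some $r_1\in(r_+,r_c)$.

The inequality $F_r(r_+)\ge0$ gives $Q<r_+$ and $Mr_+\ge Q^2$. Hence

$$0<\omega<q,\qquad V\ge F(\mu^2-2\Lambda/3).\tag{B2}$$

*Step 1: if $\mu^2\ge\Lambda$, then $\Psi_+$ has $D(r_1)\ge0$.* By taking limits, it suffices to treat subextremal BHs. We use a multiplier of red-shift type [17]. Put $u=1/r$, $s=u-1/r_1$, $\Delta=u^2F$ and $\chi=\Psi'+iW\Psi$. Write $V=\Delta(U_1+U_2)$, where

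$$U_1=\max(rF_r,0),\qquad U_2=\mu^2r^2+\min(rF_r,0).$$

We have $W=-qQs$, $s'=-\Delta$ and $\chi'=iW\chi+(V+iW')\Psi$. The quantity $I=D-s|\chi|^2/\Delta+sU_2|\Psi|^2$ therefore satisfies

$$I'=\frac{2\Delta-s\Delta_u-s^2U_1}{\Delta}|\chi|^2+\frac{U_1}\Delta|s\chi-\Delta\Psi|^2+sU_2'|\Psi|^2 .$$

Each term is nonnegative on $(r_+,r_1)$, where $s>0$:

- Where $F_r\ge0$, we have $2\Delta-s\Delta_u-s^2U_1=(u/r_1)(2F-sF_u)\ge0$, and $U_2=\mu^2r^2$ increases.
- Where $F_r<0$, we have $U_1=0$. The factorization (2) gives $\Delta_u/\Delta\le(u-1/r_c)^{-1}+u^{-1}\le2/s$. Also $(rF_r)_r=2Q^2/r^3-2\Lambda r-F_r\ge-2\Lambda r$, so $U_2'\ge0$.

At the horizon $\chi=O(F)$, so $I\to s\mu^2r_+^2|\Psi|^2>0$. Hence $D(r_1)=I(r_1)>0$.

*Step 2: proof of (i).* Suppose that real modes exist along a sequence with $r_+\to0$, $\mu\to\infty$ and $q\le z\mu$. Fix $r_2>0$ with $1-\Lambda r_2^2/3>z^2$.

If $r_1<r_2$, then on $[r_1,r_2]$

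$$0\le W\le z\mu\Big(1-\frac{r_+}r\Big),\qquad F\ge\Big(1-\frac{r_+}r\Big)^2\Big(1-\frac{\Lambda r_2^2}3-o(1)\Big).$$

By (B2), $K<0$ there.

On $[r_2,r_c]$ the geometry converges to de Sitter space, and $p=E^2-m^2(1-\Lambda r^2/3)$ with $0\le E\le zm$. So $r_2$ lies in a barrier. The argument of Appendix A.3 for $\Psi_c$ uses only this region. It gives a radius $r_\sharp$, at bounded rescaled distance from the end of the barrier, such that $K<0$ on $[r_2,r_\sharp]$ and $\Psi_c$ has $D(r_\sharp)<0$.

If $r_1\le r_\sharp$, this contradicts Step 1 and (A1). We do have $r_1\le r_\sharp$ unless $W_c\to0$, because $W(r_\sharp)=W_c(1+o(1))>0$ whenever $W_c$ is bounded below.

If $W_c\to0$, then $\alpha$ is imaginary and tends to zero. By (A8), $|\Psi_c|=|H|$ converges in $C^1$ on bounded $\eta$-intervals to $I_0(2\sqrt{c_2\eta})$, whose $\eta$-derivative is positive for $\eta\ge0$. So $D<0$ on all of $[r_\sharp,r_c)$, and $r_1>r_\sharp$ also contradicts Step 1.

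*Step 3: proof of (ii).* Suppose that real modes exist along a sequence with $r_+\to0$. By (B2) we may assume that $\omega$ converges. Since its flux is nonzero, $\Psi_+$ has no zeros. On a subextremal BH, $v=r^2(\Psi_+'/\Psi_++iW-F/r)$ is $O(y)$ at the horizon and satisfies

$$v_r=\mu^2r^2+i(r^2W)_r+\frac{2iW}Fv-\frac{v^2}{r^2F}.$$

Fix $r_2$ so small that $b=\mu^2r_2^2+3q_0r_2<1/8$ and $r^2F\ge y^2/2$ on $[r_+,r_2]$. On this interval $|v|_r\le b+|v|^2/(r^2F)$. Thus $|v|<2by$ near the horizon. Equality cannot be reached, since at a first such point $|v|_r\le b+8b^2<2b$. The bound $|v|\le2by$ passes to extremal limits. Consequently,

$$r\Psi_+'/\Psi_+=1+O(r_2)+o(1)\qquad\text{at }r_2 .$$

Meanwhile, $\Psi_c$ converges to a solution of (4) on de Sitter space, where the equation is regular at $r=0$. This solution does not vanish at $r=0$. If $\lim\omega\ne0$, this is because its flux is nonzero, and if $\lim\omega=0$, it follows from (B1). Hence $r\Psi_c'/\Psi_c=O(r_2)+o(1)$ at $r_2$. For small $r_2$ the two solutions cannot be proportional. ∎

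## Appendix C: A fixed field near extremality

We prove Proposition 4. The near-horizon solution used below appears in [6], and the neutral case was treated rigorously in [7].

If $W_+$ had a nonzero limit, the extremal BH would have a real mode, by the definition in Appendix B. So $W_+\to0$. Suppose, for a contradiction, that $\lim\gamma/\kappa_-<\frac12+\nu$.

*Inner region.* Put $(\varsigma,\theta)=(\epsilon,1)$ if $w/\epsilon$ is bounded, and $(\varsigma,\theta)=(w,0)$ if $w/\epsilon\to\infty$. In $\eta=y/\varsigma$, equation (4) converges to

$$\partial_\eta\big[\eta(\eta+\theta)\partial_\eta\Psi\big]+\Big[\frac{(\hat w+\hat a\eta)^2}{\eta(\eta+\theta)}-\frac{\mu^2}f\Big]\Psi=0,$$

where $\hat w=\lim W_+/(f\varsigma)$ and $\hat a=qQ/(fr_0^2)$. Infinity is a regular singular point, with behaviors $\eta^{-1/2\pm\nu}$. We claim that the limit of $\Psi_+$ contains the larger one.

If $\theta=1$, the limit is

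$$\eta^{-i\hat w}(1+\eta)^{i(\hat w-\hat a)}\,\frac{{}_2F_1(\frac12+\nu-i\hat a,\ \frac12-\nu-i\hat a;\ 1-2i\hat w;\ -\eta)}{\Gamma(1-2i\hat w)}.$$

The coefficient of $\eta^{-1/2+\nu}$ is

$$\frac{\Gamma(2\nu)}{\Gamma(\frac12+\nu-i\hat a)\,\Gamma(\frac12+\nu+i\hat a-2i\hat w)}.$$

Since $2\kappa_-\sim f\epsilon$, the last argument has real part $\frac12+\nu-\lim\gamma/\kappa_->0$. So the coefficient is nonzero.

If $\theta=0$, then $\hat w$ is real and nonzero, and $y_0\asymp w$. Lemma A1 shows that the limit has nonzero flux. The solution behaving as $\eta^{-1/2-\nu}$ is real up to a factor and has zero flux. This proves the claim.

*Matching.* Put $\rho=y\,\partial_y\Psi_+/\Psi_++\frac12-\nu$. For small $y\ge\varsigma$ and $|\rho|\le1$, equation (4) gives

$$y\,\partial_y\rho=-2\nu\rho-\rho^2+O(\varsigma/y+y)+o(1).$$

For every $0<\delta<\min(\nu,1)$, the disc $|\rho|\le\delta$ is therefore forward invariant on an interval $C_\delta\varsigma\le y\le c_\delta$. By the claim, $\rho$ starts inside this disc if $C_\delta$ is large. So $|\rho|\le\delta$ on the whole interval.

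*Outer region.* Since $\omega$ is a QNM, the same bound holds for $\Psi_c$. This solution converges to $\Psi_c$ on the extremal BH at $\omega=qQ/r_0$. The limit therefore has $\rho\to0$ as $y\to0$.

At this frequency, $y=0$ is a regular singular point of a real equation, with exponents $-\frac12\pm\nu$. Hence $\Psi_c$ is a multiple of the real Frobenius solution $y^{-1/2+\nu}(1+O(y))$, and its flux vanishes. This forces $W_c=0$, so $q=\omega=0$. The boundary term at $r_0$ is $O(y^{2\nu})$, so integration by parts gives $\mathcal Q[\phi]=0$. This contradicts (B1). ∎

## References

[1] V. Cardoso, J. L. Costa, K. Destounis, P. Hintz and A. Jansen, Phys. Rev. Lett. **120**, 031103 (2018).

[2] V. Cardoso, J. L. Costa, K. Destounis, P. Hintz and A. Jansen, Phys. Rev. D **98**, 104007 (2018), arXiv:1808.03631.

[3] P. Hintz and A. Vasy, J. Math. Phys. **58**, 081509 (2017).

[4] S. Hod, Nucl. Phys. B **941**, 636 (2019), arXiv:1801.07261.

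[5] Y. Mo, Y. Tian, B. Wang, H. Zhang and Z. Zhong, arXiv:1808.03635.

[6] O. J. C. Dias, H. S. Reall and J. E. Santos, Class. Quantum Grav. **36**, 045005 (2019), arXiv:1808.04832.

[7] P. Hintz, arXiv:2504.01734.

[8] B. Heidenreich, M. Reece and T. Rudelius, arXiv:1606.08437; S. Andriolo, D. Junghans, T. Noumi and G. Shiu, arXiv:1802.04287.

[9] N. Arkani-Hamed, L. Motl, A. Nicolis and C. Vafa, JHEP **06** (2007) 060.

[10] T. Crisford, G. T. Horowitz and J. E. Santos, arXiv:1709.07880.

[11] J. Sadeghi, M. R. Alipour and S. Noori Gashti, arXiv:2301.11968.

[12] B. F. Schutz and C. M. Will, Astrophys. J. **291**, L33 (1985); V. Cardoso, A. S. Miranda, E. Berti, H. Witek and V. T. Zanchin, Phys. Rev. D **79**, 064016 (2009). For rigorous barrier-top asymptotics, see A. Sá Barreto and M. Zworski, Math. Res. Lett. **4**, 103 (1997).

[13] Q.-Q. Zhao, Y.-Z. Li and H. Lü, arXiv:1809.04616.

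[14] P. R. Brady, I. G. Moss and R. C. Myers, Phys. Rev. Lett. **80**, 3432 (1998).

[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[16] Z. Zhu, S.-J. Zhang, C. E. Pellicer, B. Wang and E. Abdalla, arXiv:1405.4931; R. A. Konoplya and A. Zhidenko, Phys. Rev. D **90**, 064048 (2014).

[17] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. **62**, 859 (2009).
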